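\documentclass{amsart}

\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\bH}{\mathbf H}
\newcommand{\Top}{\mathsf P}
\newcommand{\Mbar}{\overline M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\title[Ramanujan's cusp form and moduli of cubics]{Ramanujan's cusp form and the first odd cohomology of the moduli of cubic fourfolds}
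\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that eleven is the smallest odd degree in which the moduli space of smooth cubic fourfolds has pure cohomology with coefficients in a tensor power of the primitive cohomology.
The classes we find carry the Hodge structure of Ramanujan's cusp form. They come from an explicit algebraic correspondence with $\Mbar_{1,12}$, and they are not supported on Noether--Lefschetz divisors.
The correspondence is built from the twelve points in which a cubic meets an elliptic quartic curve.
We detect it by a Fourier transform, on the sum-zero locus in a power of the Veronese cone.
The construction works for cubics of every dimension $n\geq4$, where it gives classes of degree $4n-5$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Odd cohomology of a moduli space cannot be spanned by cycle classes, so its first appearance marks a limit for any tautological description of the space. For moduli of stable curves, Arbarello and Cornalba proved vanishing in degrees $1,3,5$ \cite{AC}, and Bergstr\"om, Faber and Payne added the degrees $7$ and $9$ \cite{BFP}. In degree $11$ one meets the rank two Hodge structure
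\[\mathsf S_\Delta=H^{11}(\Mbar_{1,11})\]
of Ramanujan's cusp form $\Delta$, and Canning, Larson and Payne showed that it accounts for all the cohomology in that degree \cite{CLP}.

We study the corresponding problem for cubic fourfolds. By \cite{BD}, it also concerns the locally complete family of hyperk\"ahler fourfolds formed by their varieties of lines. Let $A^\circ$ be the space of equations of smooth cubic $n$-folds, and let $T$ be the variation of Hodge structure on $A^\circ$ given by primitive middle cohomology. The \emph{pure cohomology} $H^s_{\pure}(A^\circ,T^{\otimes k})$ is the part of lowest possible weight $s+kn$. These groups make up the pure cohomology of the fiber powers of the universal cubic.

\begin{question}\label{q:main}
Let $n=4$. What is the smallest odd $s$ such that $H^s_{\pure}(A^\circ,T^{\otimes k})\neq0$ for some $k$? Can classes of that degree be obtained from a simpler variety by an algebraic correspondence?
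\end{question}

The moduli space is open in an arithmetic quotient for $\SO(2,20)$ \cite{Voisin}, and the classification of Vogan and Zuckerman \cite{VZ} gives $s\geq11$. In a range of small degrees, the cohomology of such quotients is generated by special cycles with coefficients \cite{BMM,BLMM}. Bergeron and Li used this to prove cases of the cohomological Franchetta conjecture for hyperk\"ahler families \cite{BL}. For the remaining cohomology there are automorphic nonvanishing theorems on sufficiently deep congruence covers, such as \cite{Li}. They do not apply at the level of the moduli space itself, and they do not produce algebraic cycles. Here we answer both parts of Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
For every $n\geq4$, an explicit algebraic correspondence between $\Mbar_{1,12}$ and the twelfth fiber power of the universal smooth cubic $n$-fold induces an injection
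\[\gamma:H^{11}(\Mbar_{1,12})\hookrightarrow H^{4n-5}_{\pure}(A^\circ,T^{\otimes12})(8n-8).\]
For $n=4$, the smallest odd degree in Question~\ref{q:main} is $11$, and $\gamma$ remains injective after removing any finite union of Noether--Lefschetz divisors from $A^\circ$.
\end{theorem}

We project the fiber power to the space of configurations of points, as Fu, Laterveer and Vial do in their work on the Franchetta property \cite{FLV}. The fibers jump where the points impose dependent conditions on cubics. A Fourier transform converts the cohomology of the fiber power into that of the variety of linear relations among twelve cubes. The Cayley--Bacharach relation on a complete intersection of type $(2,2,3)$ gives an irreducible component of this variety, and the component dominates $M_{1,12}$.

This argument detects a class only in the family of all cubics, singular ones included. The main work is to show that the class is not supported on the discriminant. For pure classes it is enough to use cubics with one marked singular point, which is the first step of Vassiliev's resolution \cite{Vassiliev}. On the Fourier side, this means deforming the relation to $\sum v_i^3=u^2\ell$. We prove that under every such deformation the twelve points continue to span a $\PP^3$. A bound on the Hodge numbers of singular cubic surfaces then finishes the proof.

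The theorem is a statement about total spaces. It does not decide the generalized Franchetta conjecture of \cite{FLV,BL}, and we do not compute the whole group in degree $11$.

\subsection*{Conventions}
Varieties are complex and reduced, and may be reducible. Cohomology has rational coefficients, extended to $\C$ when we speak of Hodge types. Fix $n\geq4$, a vector space $V$ of dimension $N=n+2$, and the space $P=\PP(V)$ of lines in $V$. We set
\[A=\Sym^3V^\vee,\qquad a=\dim A,\qquad X=P\times\dots\times P\quad(12\text{ factors}).\]
The pairing of $A$ with $\Sym^3V$ is normalized by $\langle f,v^3\rangle=f(v)$. The group $\fS=\fS_{12}$ permutes the factors of $X$. We write $\lambda=(2,1^{10})$, and $H_\lambda$ for the $\lambda$-isotypic part of a representation $H$ of $\fS$.

\section{Preliminaries: Hodge theory}

For a variety $Z$, the group $H^j_c(Z)$ has weights at most $j$. We write
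\[\Top^j(Z)=\gr^W_jH^j_c(Z).\]
When $Z$ is smooth, Poincar\'e duality identifies these groups with the duals of its pure cohomology. The \emph{index} $\ind H$ of a graded mixed Hodge structure $H$ is the largest $p$ such that the $p$-th graded piece of its Hodge filtration is nonzero. We put $\ind 0=-\infty$.

We collect the standard properties that will be used.

\begin{lemma}\label{lem:weights}
Let $Z$ be a variety.
\begin{enumerate}
\item If $Z'\subset Z$ is closed, then $0\to\Top^j(Z\setminus Z')\to\Top^j(Z)\to\Top^j(Z')$ is exact.
\item If $Z'\to Z$ is proper and surjective, then $\Top^j(Z)\to\Top^j(Z')$ is injective.
\item One has $\ind H^*_c(Z)\leq\dim Z$.
\item Suppose $\fS$ acts on $Z$, and let $g:Z\to B$ be proper and invariant. If $\ind H^*(g^{-1}(b))_\lambda\leq e$ for all $b\in B$, then $\ind H^*_c(Z)_\lambda\leq\dim B+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the long exact sequence, because $H^{j-1}_c(Z')$ has weights less than $j$. Parts (2) and (3) for complete varieties follow from \cite[8.2.4, 8.2.5]{Deligne}, and the general case follows by compactifying. For (4), stratify $B$ so that the sheaves $(R^ig_*\QQ)_\lambda$ are admissible variations of mixed Hodge structure on smooth strata. On each stratum the Hodge filtration is computed by a logarithmic de Rham complex \cite{Saito}, whose length is the dimension of the stratum. The Leray spectral sequence gives the bound.
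\end{proof}

Next we recall the Fourier transform, in Laumon's homogeneous form \cite{Laumon}. Let $j:\Aff^1\setminus\{1\}\to\Aff^1$ be the inclusion, and put $\Psi=Rj_*\QQ$, a complex of mixed Hodge modules. The following lemma is an elementary version of dimensional reduction \cite[Appendix A]{Davison}.

\begin{lemma}\label{lem:fourier}
Let $q:G\to Z$ be a vector bundle of rank $r$, and let $w:G\to\Aff^1$ be linear on the fibers. Let $Z_0\subset Z$ be the locus over which $w$ vanishes identically. Restriction to $q^{-1}(Z_0)$ gives an isomorphism
\[Rq_!w^*\Psi\cong\QQ_{Z_0}(-r)[-2r],\]
compatible with base change.
\end{lemma}

\begin{proof}
The stalk of $\Psi$ at $0$ is $\QQ$, and $H^*_c(\Aff^1,\Psi)=H^*(\PP^1\setminus\{1\},\infty)=0$. Hence the stalks of $Rq_!w^*\Psi$ vanish outside $Z_0$. Over $Z_0$ the claim is the Thom isomorphism.
\end{proof}

We apply the lemma to the rank $12$ bundle
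\[F=\bigoplus_{i=1}^{12}\pr_i^*\mathcal O_P(-3)\longrightarrow X.\]
Its points are the pairs $(x,y)$ with $y_i$ in the line $x_i^3\subset\Sym^3V$. Put
\[\sigma(y)=\sum_iy_i,\qquad R=\{(x,y)\in F:\sigma(y)=0\},\qquad w(f,x,y)=\langle f,\sigma(y)\rangle.\]
For a morphism $B\to A$, $b\mapsto f_b$, and a locally closed subset $G\subset F$, define
\[Y_B=\{(b,x)\in B\times X:f_b(x_i)=0\text{ for all }i\},\qquad
\bH^m(B,G)=H^m_c(B\times G,w^*\Psi).\]
The groups $\bH^m$ have pullbacks for proper maps and extension by zero for open immersions, in both arguments. We write $Y=Y_A$ and $Y^\circ=Y_{A^\circ}$. Integrating along the fibers of $F\to X$, or along $A$, gives
\begin{align}
\bH^m(B,F)&\cong H_c^{m-24}(Y_B)(-12),\label{eq:Y}\\
\bH^m(A,G)&\cong H_c^{m-2a}(R\cap G)(-a).\label{eq:R}
\end{align}
We also need the variety
\[\widetilde A=\{(p,f)\in P\times A:f\text{ is singular at }p\}.\]
It maps properly onto $A\setminus A^\circ$. It is a vector bundle of rank $a-N$ over $P$, and its fiber over $p$ is the annihilator of $p^2V\subset\Sym^3V$. Therefore
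\begin{equation}\label{eq:Rtilde}
\bH^m(\widetilde A,G)\cong H_c^{m-2(a-N)}(\widetilde R_G)(N-a),\qquad
\widetilde R_G=\{(p,x,y)\in P\times G:\sigma(y)\in p^2V\}.
\end{equation}
These are isomorphisms of mixed Hodge structures. They are $\fS$-equivariant when $G$ is $\fS$-stable.

The last result of this section is needed only for fourfolds. It combines Zucker's conjecture, the spectral description of $L^2$-cohomology, and the list of cohomological representations of $\SO(2,m)$.

\begin{theorem}[{\cite{Looijenga,SS,BC,VZ}}]\label{thm:VZ}
Let $M$ be the quotient of the symmetric domain of a rational quadratic space of signature $(2,m)$, $m\geq3$, by a neat arithmetic group. Let $\mathbb V$ be the local system given by an algebraic representation of the special orthogonal group. The intersection cohomology of the Baily--Borel compactification with coefficients in $\mathbb V$ vanishes in every odd degree $s<m/2$.
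\end{theorem}

Intersection cohomology surjects onto the pure cohomology of every smooth dense Zariski open subset \cite{PS}. Thus $H^s_{\pure}(M',\mathbb V)=0$ for these $s$ and every Zariski open $M'\subset M$.

\section{Preliminaries: Elliptic quartic curves}

The source of our correspondence has the following cohomology.

\begin{theorem}[{\cite{Getzler}, \cite[Section 2]{CLP}}]\label{thm:M112}
There is an isomorphism $H^{11}(\Mbar_{1,12})\cong[\lambda]\otimes\mathsf S_\Delta$, where $[\lambda]$ is the irreducible representation of $\fS$ attached to $\lambda$. Its Hodge types are $(11,0)$ and $(0,11)$.
\end{theorem}

An \emph{elliptic quartic} is a smooth complete intersection $E=\{Q_1=Q_2=0\}$ of two quadrics in $\PP(U)$, where $U\subset V$ has dimension $4$. Write $L=\mathcal O_E(1)$. Let $C\subset X$ be the constructible set of tuples of distinct points that lie on an elliptic quartic and satisfy
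\[\mathcal O_E(D)\cong L^3,\qquad D=x_1+\dots+x_{12}.\]
For such a tuple, let $\theta$ be a nonzero section of the trivial line bundle $K_E\otimes L^{-3}(D)$. Its residue at $x_i$ is a nonzero element of $L^{-3}|_{x_i}=x_i^3$.

The next lemma records the classical Cayley--Bacharach properties of these configurations, for which see \cite{EGH}.

\begin{lemma}\label{lem:CB}
Let $x\in C$.
\begin{enumerate}
\item The points span $\PP(U)$, and the quadrics of $\PP(U)$ containing them are those containing $E$. In particular, they determine $E$ and impose $8$ conditions on quadrics.
\item They impose $11$ conditions on cubics. The fiber of $R$ over $x$ is the line spanned by $(\Res_{x_i}\theta)_i$.
\item No nonzero cubic form on $U$ is singular at all twelve points.
\end{enumerate}
Moreover, $C$ is irreducible of dimension $4N+11$ and dominates $M_{1,12}$.
\end{lemma}

\begin{proof}
A linear or quadratic form vanishing on $D$ vanishes on $E$, by degree. This gives (1). The curve $E$ is projectively normal, $h^0(L^3)=12$ and $h^0(L^3(-D))=1$, so $D$ imposes $11$ conditions on cubics. The residue theorem for $f\theta$, with $f\in A$, gives the relation in (2).

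A cubic as in (3) vanishes on $2D$, and hence on $E$. Write it as $\mu_1Q_1+\mu_2Q_2$ with $\mu_1,\mu_2$ linear. Along $E$ its differential is $\mu_1dQ_1+\mu_2dQ_2$, and $dQ_1,dQ_2$ are independent there. So $\mu_1$ and $\mu_2$ vanish on $D$, and both are zero.

Elliptic quartics in $P$ form an irreducible family of dimension $4(N-4)+16=4N$. Eleven general points on such a curve determine the twelfth, which gives the irreducibility and the dimension of $C$. Finally, every line bundle of degree $12$ on a genus one curve has a cube root, and the root embeds the curve as an elliptic quartic.
\end{proof}

\section{Construction of the correspondence}\label{sec:construction}

Put $c=4N+11$. Choose a smooth projective $\fS$-equivariant birational model $\overline C$ of $C$ on which the three maps
\[\overline C\to X,\qquad\overline C\to\Mbar_{1,12},\qquad\overline C\to\Gr(a-11,A)\]
are morphisms. The last one sends a configuration to the space of cubics containing it. Let $Z\subset A\times\overline C$ be the pullback of the tautological bundle. It is smooth of dimension $a+4N$ and maps properly to $Y$. Let $Z^\circ$ be its part over $A^\circ$.

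The variety $Y^\circ$ is the twelfth fiber power of the universal smooth cubic, and has dimension $a+12n$. Thus $\dim Y^\circ-\dim Z^\circ=8n-8$. Pullback to $Z^\circ$, followed by pushforward, gives a morphism of mixed Hodge structures
\[\widetilde\gamma:H^{11}(\Mbar_{1,12})\longrightarrow H^{16n-5}(Y^\circ)(8n-8).\]

Let $\pi$ be the projection of the universal smooth cubic to $A^\circ$, and let $h$ be the hyperplane class. The relative correspondences $\frac13h^{n-j}\times h^j$ are orthogonal projectors, and give
\[R\pi_*\QQ\cong T[-n]\oplus\bigoplus_{j=0}^n\QQ(-j)[-2j].\]
Taking the summand $T[-n]$ in all twelve factors defines the \emph{primitive summands} of $H^*(Y^\circ)$ and $H^*_c(Y^\circ)$. The projections onto them are adjoint under Poincar\'e duality. We define
\[\gamma:H^{11}(\Mbar_{1,12})\longrightarrow H^{4n-5}(A^\circ,T^{\otimes12})(8n-8)\]
to be the primitive component of $\widetilde\gamma$. Its image has weight $11$, so it lies in the pure cohomology.

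We now recognize primitive classes on the Fourier side. Let $F_i\subset F$ be the subbundle $y_i=0$.

\begin{lemma}\label{lem:primitive}
Let $\eta\in\Top^{m-24}(Y^\circ)\subset\Top^{m-24}(Y)$. Suppose the corresponding element of $\gr^W_m\bH^m(A,F)$ restricts to zero in $\gr^W_m\bH^m(A,F_i)$ for every $i$. Then $\eta$ is primitive.
\end{lemma}

\begin{proof}
Let $Y_i\subset A\times X$ be defined by $f(x_j)=0$ for $j\neq i$, and let $Y_i^\circ$ be its part over $A^\circ$. This part is the product of $P$ with the eleventh fiber power, and it contains $Y^\circ$ as a smooth connected divisor. By Lemma~\ref{lem:fourier}, restriction from $F$ to $F_i$ is induced, up to shift and twist, by a morphism
\[\rho:\QQ_Y(-1)[-2]\longrightarrow\QQ_{Y_i}.\]
Over $A^\circ$, purity shows that $\rho$ is a scalar multiple of the Gysin morphism. To see that the scalar is nonzero, use the natural map $\QQ\to\Psi$. It identifies the composite of $\QQ_{Y_i}(-1)[-2]\to\QQ_Y(-1)[-2]$ and $\rho$ with multiplication by the Euler class of $F/F_i$. This class is $-3h_i$, which is nonzero on $Y_i^\circ$.

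The map $\Top^*(Y_i^\circ)\to\Top^*(Y_i)$ is injective, so the Gysin image of $\eta$ in $\Top^*(Y_i^\circ)$ vanishes. It follows that the pushforward of $h_i^j\eta$ along the map forgetting $x_i$ is zero for every $j$. Hence each projector $\frac13h^{n-j}\times h^j$, applied in any factor, kills $\eta$.
\end{proof}

\section{Deformation of the relation}

For a vector space $V'$, put
\[\tau(V')=\{u^2\ell:u,\ell\in V'\}\subset\Sym^3V'.\]
This cone is closed, and linear maps preserve these cones. By \eqref{eq:Rtilde}, singular cubics correspond to the condition $\sigma(y)\in\tau(V)$. We first show that this condition keeps our twelve points inside a $\PP^3$.

\begin{proposition}\label{prop:span}
Let $z=(x,y)\in R$ with $x\in C$ and $y\neq0$. Then $z$ is not in the closure of
\[\{(x',y')\in F:\sigma(y')\in\tau(V),\ \dim(x_1'+\dots+x_{12}')\geq5\},\]
where the sum denotes the linear span of the lines $x_i'\subset V$.
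\end{proposition}

\begin{proof}
Suppose it is. Choose a formal arc through $z$ whose generic point lies in this set. All $y_i$ are nonzero, so the arc can be written as $y_i(t)=v_i(t)^3$ with $v_i(t)\in V[[t]]$. Put $v_i=v_i(0)$. These vectors span $U$ and satisfy $\sum v_i^3=0$. Call $b\in\C^{12}$ \emph{linear} if $b_i=\mu(v_i)$ for some $\mu\in U^\vee$.

The evaluation map $V^\vee[[t]]\to\C[[t]]^{12}$ has generic rank at least $5$, and rank $4$ at $t=0$. By saturating its image, we find $\beta\in V^\vee((t))$ such that all $\beta(v_i(t))$ lie in $\C[[t]]$ and the vector $b$ of their constant terms is not linear. Fix a projection $\kappa:V\to U$, and apply the linear map
\[V\longrightarrow U\oplus\C e,\qquad v\longmapsto\kappa(v)+\beta(v)e,\]
to the arc. Setting $t=0$, we see that the cubic
\begin{equation}\label{eq:G}
\Phi=\sum_i(v_i+b_ie)^3=3e\sum_ib_iv_i^2+3e^2\sum_ib_i^2v_i+e^3\sum_ib_i^3
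\end{equation}
belongs to $\tau(U\oplus\C e)$.

The map $b'\mapsto\sum b'_iv_i^2$ has rank $8$ by Lemma~\ref{lem:CB}(1). Contracting the relation $\sum v_i^3=0$ shows that its kernel contains the four-dimensional space of linear vectors, so these are the whole kernel. In particular $\sum b_iv_i^2\neq0$, and $e$ divides $\Phi$ exactly once. Since $\Phi$ has a repeated linear factor, we get $\Phi=3e(u+\alpha e)^2$ with $0\neq u\in U$ and $\alpha\in\C$. Comparing with \eqref{eq:G} gives
\begin{equation}\label{eq:two}
\sum_ib_iv_i^2=u^2,\qquad\sum_ib_i^2v_i=2\alpha u.
\end{equation}
Pairing the first equation with $Q_1$ and $Q_2$ shows that $q=[u]$ lies on $E$.

Suppose that $q=x_j$. Then $u^2=\nu v_j^2$ with $\nu\neq0$, and $b_i=\nu\delta_{ij}+\mu(v_i)$ for some $\mu\in U^\vee$. The automorphism fixing $e$ and sending $v\in U$ to $v-\mu(v)e$ takes $\Phi$ to
\[(v_j+\nu e)^3-v_j^3.\]
This cubic has three pairwise nonproportional linear factors, a contradiction.

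Suppose instead that $q\notin D$. Scale $\theta$ so that $\Res_{x_i}\theta=v_i^3$, and choose $s\in H^0(E,L(q))$ with a pole at $q$. For every quadratic form $Q$, the residue theorem gives
\[\sum_is(v_i)Q(v_i)=-\Res_q(sQ\theta).\]
The right side is a fixed nonzero multiple of $Q(u)$. After scaling $s$, we therefore have $\sum s(v_i)v_i^2=u^2$. Then $b-(s(v_i))_i$ is linear, and by adding a section of $L$ to $s$ we arrange that $b_i=s(v_i)$. Let $\mu\in U^\vee$ vanish on $E$ to order exactly one at $q$. The form $s^2\mu\theta$ has a simple pole at $q$, so
\[\sum_ib_i^2\mu(v_i)=-\Res_q(s^2\mu\theta)\neq0.\]
By \eqref{eq:two}, the left side is $2\alpha\mu(u)=0$. This is again a contradiction.
\end{proof}

A tangent space calculation in the manner of Terracini now shows that the Cayley--Bacharach relations fill a component of $R$.

\begin{lemma}\label{lem:component}
At every point $z$ as in Proposition~\ref{prop:span}, the variety $R$ is smooth of dimension $c+1$. Hence the closure $R_0$ of the set of these points is an irreducible component of $R$, and no other component contains any of them.
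\end{lemma}

\begin{proof}
Since $0\in\tau(V)$, the points of $R$ near $z$ span four-dimensional subspaces. So, \'etale locally at $z$, the variety $R$ is a bundle over $\Gr(4,V)$ with fiber
\[\Bigl\{(v_i)\in U^{12}:\sum v_i^3=0\Bigr\}.\]
The differential of $(v_i)\mapsto\sum v_i^3$ has image $\sum v_i^2U$. The annihilator of this image consists of the cubics singular at all $x_i$, and is zero by Lemma~\ref{lem:CB}(3). Thus the fiber is smooth of dimension $48-20=28$ at $z$. The total dimension is $28+4(N-4)=c+1$, which is also the dimension of the irreducible variety $R_0$.
\end{proof}

We isolate this component by an open subset of $F$. Let $K\subset F$ be the union of the closure in Proposition~\ref{prop:span}, the locus where the $x_i$ span a subspace of dimension at most $3$, the subbundles $F_i$, and the components of $R$ other than $R_0$. It is closed and $\fS$-stable, and contains no nonzero relation over $C$.

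Choose an $\fS$-stable open subset $\Omega\subset X$ whose intersection $C'$ with the closure of $C$ is nonempty, smooth and contained in $C$. Shrink it so that the preimage of $\Omega$ in $\overline C$ maps isomorphically to $C'$, and so that the line bundle $R'=R|_{C'}$ is trivial. Set
\[F'=F|_\Omega\setminus K.\]
Then
\begin{equation}\label{eq:isolate}
R\cap F'=R'\setminus\{\text{zero section}\},\qquad F'\cap F_i=\varnothing,
\end{equation}
and at every point of $\widetilde R_{F'}$ the lines $x_i$ span a subspace $U_x$ of dimension exactly $4$.

\section{Removing the discriminant}

We have reduced the contribution of singular cubics to a calculation in $\PP^3$. This is where the partition $\lambda$ is used.

\begin{lemma}\label{lem:surfaces}
Let $U\subset V$ have dimension $4$, let $p\in\PP(U)$, and put
\[R_{U,p}=\{(x,y)\in F:x\in\PP(U)^{12},\ \sigma(y)\in p^2U\}.\]
Then $\ind H^*_c(R_{U,p})_\lambda\leq30$.
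\end{lemma}

\begin{proof}
Let $B$ be the $16$-dimensional space of cubic forms on $U$ that are singular at $p$. For $f\in B$, let $S_f\subset\PP(U)$ be its reduced zero set. Let $Y'\to B$ be the family with fibers $S_f^{12}$. Applying Lemma~\ref{lem:fourier} in both directions gives an equivariant isomorphism
\[H_c^{m-32}(R_{U,p})(-16)\cong H_c^{m-24}(Y')(-12).\]
So it suffices to prove $\ind H^*_c(Y')_\lambda\leq34$. We stratify $B$ according to the following three cases, and apply Lemma~\ref{lem:weights}(4) on each stratum.

If $f=0$, then $H^*(S_f)$ is even and four-dimensional. Since $\lambda$ has eleven rows, $H^*(S_f^{12})_\lambda=0$.

If $S_f$ is a cone over a smooth plane cubic, its only singular point is the vertex, which must be $p$. These forms make up a locus of dimension $10$. The fibers have dimension $24$, so the index is at most $34$.

In all other cases $S_f$ has at most three components, and they are rational. Curves have index at most $1$, so the second graded piece of the Hodge filtration of $H^*(S_f)$ agrees with that of a resolution. It therefore lies in $H^4$ and has dimension at most $3$. In the Hodge graded of $H^*(S_f)^{\otimes12}$, consider the summand in which exactly $j$ factors come from this piece. It is induced from $\fS_j\times\fS_{12-j}$, and the representations of $\fS_j$ that occur have at most three rows. A subdiagram of $\lambda$ with at most three rows has at most four boxes. By the branching rule, only $j\leq4$ contributes to the $\lambda$-isotypic part. This part thus has index at most $2\cdot4+8=16$, and the stratum has index at most $16+16=32$.
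\end{proof}

\begin{proposition}\label{prop:index}
One has $\ind\Top^*(\widetilde R_{F'})_\lambda\leq c+N$.
\end{proposition}

\begin{proof}
We split $\widetilde R_{F'}$ according to whether $p$ lies in $\PP(U_x)$, and use Lemma~\ref{lem:weights}(1).

If $p\notin\PP(U_x)$, then $p^2V\cap\Sym^3U_x=0$, so $\sigma(y)=0$. This open part is contained in $P\times(R\cap F')$, and has dimension at most $(N-1)+(c+1)=c+N$.

If $p\in\PP(U_x)$, then $p^2V\cap\Sym^3U_x=p^2U_x$. So the closed part is an $\fS$-stable open subset of the bundle with fibers $R_{U,p}$ over the variety of flags $p\subset U\subset V$. This flag variety has dimension $4(N-4)+3$, and the bundle is equivariantly trivial over its Schubert cells. By Lemma~\ref{lem:surfaces}, the $\lambda$-isotypic part of the compactly supported cohomology of the bundle has index at most
\[30+4(N-4)+3=c+6\leq c+N.\]
The groups $\Top^j$ of an open subset inject into those of the bundle, so they satisfy the same bound.
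\end{proof}

We can now prove the first assertion of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:injective}
For every $n\geq4$, the map
\[\gamma:H^{11}(\Mbar_{1,12})\longrightarrow H^{4n-5}_{\pure}(A^\circ,T^{\otimes12})(8n-8)\]
is injective.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:M112} and complex conjugation, it is enough to show that $\gamma(\omega)\neq0$ for each nonzero class $\omega$ of type $(0,11)$. We construct a primitive compactly supported class that pairs nontrivially with $\widetilde\gamma(\omega)$.

The map $\overline C\to\Mbar_{1,12}$ is surjective, so $\omega$ pulls back to a nonzero class on $\overline C$. A nonzero class of type $(0,11)$ is not supported on a divisor, so its restriction to $C'$ is nonzero too. By Poincar\'e duality there is a class
\[\eta_0\in\Top^{2c-11}(C')_\lambda\quad\text{of type }(c,c-11),\qquad\int_{C'}\omega\cup\eta_0\neq0.\]
Since $R'$ is a trivial line bundle, extension by zero from the complement of its zero section is surjective on compactly supported cohomology. By \eqref{eq:isolate}, the Thom image of $\eta_0$ therefore lifts to a class
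\[\eta_1\in\Top^{2c-9}(R\cap F')_\lambda\quad\text{of type }(c+1,c-10).\]
Put $m=2c-9+2a$. Through \eqref{eq:R}, we regard $\eta_1$ as an element of $\gr^W_m\bH^m(A,F')$. Extending it by zero to $F$ and applying \eqref{eq:Y} gives a class $\eta\in\Top^{m-24}(Y)$.

We claim that $\eta$ comes from $Y^\circ$. By \eqref{eq:Rtilde}, the pullback of $\eta_1$ to $\gr^W_m\bH^m(\widetilde A,F')$ is a class in $\Top^*(\widetilde R_{F'})_\lambda$ of type $(c+N+1,c+N-10)$. It vanishes by Proposition~\ref{prop:index}. Pullback commutes with extension by zero, so $\eta$ pulls back to zero on $Y_{\widetilde A}$. The map $Y_{\widetilde A}\to Y\setminus Y^\circ$ is proper and surjective. Hence Lemma~\ref{lem:weights}(1) and (2) give
\[\eta\in\Top^{m-24}(Y^\circ).\]
Moreover, $F'$ is disjoint from every $F_i$, so $\eta$ is primitive by Lemma~\ref{lem:primitive}.

It remains to compute the pullback of $\eta$ to $Z$. By construction, $\eta$ is extended by zero from $Y|_\Omega$, whose preimage in $Z$ is $Z|_{C'}=Y|_{C'}$. We must therefore restrict to $\bH^m(A,F|_{C'})$. Lemma~\ref{lem:fourier} describes this group in two ways:
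\[H_c^{m-2a}(R')(-a)\cong\bH^m(A,F|_{C'})\cong H_c^{m-24}(Y|_{C'})(-12).\]
On the left, our class is the Thom image of $\eta_0$. Both $R'$ and $Y|_{C'}$ are vector bundles over $C'$, and both isomorphisms come from isomorphisms of complexes on $C'$. After applying the Thom isomorphisms, their composite is induced by an automorphism of the constant sheaf $\QQ_{C'}$. It is thus multiplication by a scalar $\epsilon\neq0$.

Consequently the pullback of $\eta$ to $Z$ is the extension by zero of the Thom image of $\epsilon\eta_0$. As $\eta$ is primitive, we obtain
\[\int_{Y^\circ}\gamma(\omega)\cup\eta=\int_{Y^\circ}\widetilde\gamma(\omega)\cup\eta
=\int_Z\omega\cup\eta|_Z=\epsilon\int_{C'}\omega\cup\eta_0\neq0.\qedhere\]
\end{proof}

The period map gives the remaining assertions of Theorem~\ref{thm:main}.

\begin{theorem}
Let $n=4$. Then $H^s_{\pure}(A^\circ,T^{\otimes k})=0$ for all $k\geq0$ and all odd $s<11$. For every finite union $\mathcal D\subset A^\circ$ of Noether--Lefschetz divisors, possibly empty, the correspondence of Section~\ref{sec:construction} induces an injection
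\[[\lambda]\otimes\mathsf S_\Delta\hookrightarrow H^{11}_{\pure}(A^\circ\setminus\mathcal D,T^{\otimes12})(24).\]
\end{theorem}

\begin{proof}
Choose a neat level structure, and let $A'\to A^\circ$ be a connected component of the resulting finite \'etale cover. Pullback to $A'$ is injective on cohomology. By the Torelli theorem \cite{Voisin}, $A'$ is a principal bundle under the connected group $G=\GL_6/\mu_3$ over a Zariski open subset $M'$ of an arithmetic quotient for $\SO(2,20)$. The local system $T$ comes from the standard representation.

For $j>0$, the group $H^j(G)$ has weights greater than $j$. The Leray spectral sequence therefore shows that the pure cohomology of $M'$ surjects onto that of $A'$, with coefficients in any $T^{\otimes k}$. Theorem~\ref{thm:VZ} with $m=20$ now gives the vanishing for odd $s\leq9$.

Let $\mathcal D'\subset A'$ be the preimage of $\mathcal D$, and let $\mathcal D^\nu$ be its normalization. Each component of $\mathcal D^\nu$ is a principal $G$-bundle over a Zariski open subset of a neat arithmetic quotient for $\SO(2,19)$. In particular it is smooth. The same argument with $m=19$ gives $H^9_{\pure}(\mathcal D^\nu,T^{\otimes12})=0$. Apply Lemma~\ref{lem:weights}(1) and (2) to the fiber powers, dualize, and take primitive summands. This gives an exact sequence
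\[H^9_{\pure}(\mathcal D^\nu,T^{\otimes12})(-1)\longrightarrow H^{11}_{\pure}(A',T^{\otimes12})\longrightarrow H^{11}_{\pure}(A'\setminus\mathcal D',T^{\otimes12}).\]
The second map is therefore injective, and Theorems~\ref{thm:M112} and~\ref{thm:injective} complete the proof.
\end{proof}

\end{document}
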